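\documentclass[a4paper,USenglish]{article}
\usepackage{microtype,fullpage}
\usepackage{amsthm,amsmath,amssymb}

\title{Applications of containers in point covering problems:\\ a smaller exponent for Line Cover and Curve Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ostar}[1]{\mathcal{O}^*\!\left(#1\right)}
\newcommand{\algo}[1]{\textsc{#1}}
\newcommand{\prob}[1]{\textsl{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
\prob{Line Cover} asks whether $n$ given points in the plane lie on a union of $k$ lines. \prob{Curve Cover} asks the same for curves with $d$ degrees of freedom. Afshani, Berglin, van Duijn and Nielsen solved these problems in time $\ostar{(Ck/\log k)^k}$ and $\ostar{(Ck/\log k)^{(d-1)k}}$.

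We solve \prob{Line Cover} deterministically in time $\ostar{k^{((3+\omega)/6+\eps)k}}$ for every $\eps>0$, where $\omega$ is the exponent of matrix multiplication. Current bounds on matrix multiplication give $\ostar{k^{(7/8+\eps)k}}$ for real points and $\ostar{k^{(6/7+\eps)k}}$ for rational points. The main step is a container argument. It lets us fix the lists of candidate lines in advance, after guessing only $\Oh(k)$ bits, so that none of the saving from matrix multiplication is lost to adaptive branching. For every family of plane curves of bounded degree with $d$ degrees of freedom, we solve \prob{Curve Cover} in time $\ostar{k^{(d-1-\eta)k}}$ for some $\eta>0$.
\end{abstract}

\section{Introduction}
An instance of \prob{Line Cover} consists of $n$ points in $\mathbb{R}^2$ and an integer $k$, and the question is whether $k$ lines suffice to cover the points. The problem is NP-hard~\cite{MT}. It has a kernel with $k^2$ points, which is essentially optimal unless coNP $\subseteq$ NP/poly~\cite{KPR}. In the more general \prob{Curve Cover} problem the covering objects come from a family of curves with $d$ degrees of freedom, such as circles, parabolas or conics.

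Langerman and Morin~\cite{LM} solved these problems in time $\ostar{k^{dk}}$, where $d=2$ for lines.\footnote{$\ostar{\cdot}$ suppresses factors polynomial in the input size.} Wang, Li and Chen~\cite{WLC} reached $\ostar{(k/1.35)^k}$ for lines. Afshani, Berglin, van Duijn and Nielsen~\cite{ABDN} obtained $\ostar{(Ck/\log k)^{(d-1)k}}$ by branching on the richest curves first, bounding the number of branches with incidence theorems, and finishing with an $\ostar{2^n}$ algorithm. Theirs is the best parameterized bound reported in the recent papers~\cite{BFG,FPS}. For lines, the last two bounds are both of the form $k^{(1-o(1))k}$.

\para{Holes and Containers.}
Fomin, Peng and Saurabh~\cite{FPS} recently improved the non-parameterized bound for \prob{Line Cover} to $2^{7n/8+o(n)}$, and to $2^{6n/7+o(n)}$ for rational points. They find a \emph{hole}, that is, three large groups of points such that every line but one misses a group, and then apply matrix multiplication in the manner of~\cite{NP,Wil}. Used as the last stage of the algorithm of~\cite{ABDN}, their result affects only the constant $C$. We borrow both of their hole constructions, but apply them in the dual plane to the lines of the unknown solution.

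Our other tool follows the container method of extremal combinatorics~\cite{KW,BMS,ST}, in which a small part of a structured set determines a superset of moderate size. We prove the container statement that we need from scratch.

\para{Our Results.}
For every $\eps>0$ we solve \prob{Line Cover} in time $\ostar{k^{(7/8+\eps)k}}$ for real points and $\ostar{k^{(6/7+\eps)k}}$ for rational points (Theorem~\ref{thm:line}). Thus the whole saving that~\cite{FPS} obtain over $2^n$ is also available over $k^k$. The two numerical values use the matrix multiplication bounds of 2026. The older bound $\omega<2.372$ already gives $\ostar{k^{0.896k}}$.

The main contribution is a reduction (Theorem~\ref{thm:reduction}). In~\cite{ABDN} the candidates for a line depend on the lines chosen before it, whereas matrix multiplication needs parts of the solution that can be listed independently. Our reduction removes this dependence and preserves every exponent down to $2/3$.

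For \prob{Curve Cover} with plane curves of bounded degree, a simpler argument gives time $\ostar{k^{(d-1-\eta)k}}$ for a constant $\eta>0$ (Theorem~\ref{thm:curve}). All our algorithms are deterministic. Unlike those of~\cite{ABDN}, they use exponential space.

\section{Preliminaries}

\subsection{Definitions}
A family $\C$ of algebraic curves is a family of \emph{$(d,s)$-curves} if two of its members share at most $s$ points and any $d$ points lie on at most $s$ members. A \emph{$b$-cover} of a point set $P$ is a set of at most $b$ objects whose union contains $P$. We work in the real RAM for real input and count bit operations for rational input. The numbers $d$, $s$ and $\eps$ are constants, and $\Oh(\cdot)$ may depend on them.

We measure the cost of choosing an object by a price. An object of price $c$ contributes a factor of about $k^c$ to the search.

\begin{definition}
A \emph{price function} on a finite set $\LL$ is a function $c\colon\LL\to[0,\infty)$, bounded by a constant, such that $\sum_{\ell\in\LL}k^{-c(\ell)}=\Oh(k)$. For $X\subseteq\LL$ we write $c(X)=\sum_{\ell\in X}c(\ell)$.
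\end{definition}

For example, $k^2$ objects can all have price $1$. Rounding prices up to multiples of $1/k$ changes the price of $\Oh(k)$ objects by $\Oh(1)$, so we ignore questions of precision.

\begin{lemma}\label{lem:count}
At most $2^{\Oh(k)}k^V$ subsets of $\LL$ have price at most $V$, and they can be listed in polynomial time per subset.
\end{lemma}
\begin{proof}
Their number is at most $\sum_{X\subseteq\LL}k^{V-c(X)}=k^V\prod_\ell(1+k^{-c(\ell)})\le k^Ve^{\Oh(k)}$. They are closed under taking subsets, so backtracking lists them.
\end{proof}

\begin{definition}
A \emph{priced instance} $(P,\LL,c,b,W)$ consists of $k^{\Oh(1)}$ points $P$, a family $\LL$ of $k^{\Oh(1)}$ candidate objects, a price function $c$ on $\LL$, a budget $b\le k$ and a number $W=\Oh(k)$. A \emph{cheap cover} is a $b$-cover $X\subseteq\LL$ of $P$ with $c(X)\le W$.
\end{definition}

\subsection{Kernels and small instances}
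\begin{lemma}[see \cite{ABDN}]\label{lem:kernel}
\prob{Curve Cover} has a kernel with at most $sk^2$ points, and \prob{Line Cover} has one with at most $k^2$ points. The minimum number of lines covering $n$ points can be computed in time $\ostar{2^n}$.
\end{lemma}
We always kernelize first. We may then assume that $k$ exceeds any given constant.

\subsection{Incidence bounds}
\begin{theorem}[Szemer\'edi and Trotter \cite{SzT}; Pach and Sharir \cite{PS}]\label{thm:rich}
Given $n$ points in the plane and $\gamma\ge2$, the number of lines containing at least $\gamma$ of them is $\Oh(n^2/\gamma^3+n/\gamma)$. For plane $(d,s)$-curves of bounded degree and $\gamma\ge d$, the corresponding number is $\Oh(n^d/\gamma^{2d-1}+n/\gamma)$.
\end{theorem}

\subsection{Matrix multiplication}
Let $\omega(u,v,w)$ be the exponent of multiplying an $N^u\times N^v$ matrix by an $N^v\times N^w$ matrix. It is symmetric, homogeneous and at least $u+v$. It is known that $\omega=\omega(1,1,1)<2.372$~\cite{ADV}. The following recent bounds are due to OpenAI (square case) and to Uzna\'nski and to Amanov, van den Berg and Zuiddam (rectangular case). We quote them from~\cite[Section~1.2]{FPS} and use them only to evaluate our final exponents.

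\begin{theorem}\label{thm:omega}
$\omega\le9/4$. If $u\ge v\ge w>0$ and $w(u+v)\le uv$, then $\omega(u,v,w)=u+v$. In particular $\omega(\frac13,\frac14,\frac17)=\frac7{12}$.
\end{theorem}

\section{Triangle algorithm}\label{sec:triangle}
This section gives our base case, an algorithm \algo{Triangle} for priced instances. Let $\xi$ be a constant, and let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be positive constants with sum at most $1$. Put
\[\lambda(\alpha)=1-\alpha_1-\alpha_2-\alpha_3+\omega(\alpha_1,\alpha_2,\alpha_3).\]

\begin{definition}
Let $\A_1,\A_2,\A_3\subseteq\LL$. A point of $P$ is \emph{exceptional} if it lies on a member of each $\A_i$. The triple is a \emph{hole} if at most $\xi$ points are exceptional. The hole \emph{$\alpha$-splits} a set $X\subseteq\LL$ if there are pairwise disjoint sets $X_i\subseteq X\cap\A_i$ with $c(X_i)\ge\alpha_ic(X)-\xi$ for $i=1,2,3$.
\end{definition}

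\begin{lemma}\label{lem:triangle}
Given a priced instance and a hole, \algo{Triangle} runs in time $2^{\Oh(k)}k^{(\lambda(\alpha)+\eps)W}$. It accepts if the hole $\alpha$-splits some cheap cover, and it accepts only if $P$ has a $b$-cover.
\end{lemma}
\begin{proof}
Try every integer $0\le V\le\lceil W\rceil$. Try every $G\subseteq\LL$ that covers the exceptional points and has price at most $(1-\sum_i\alpha_i)V+C_0$, where $C_0$ is a large constant. Try all nonnegative integers $b_1,b_2,b_3$ with $|G|+b_1+b_2+b_3\le b$.

Give each point not covered by $G$ a color $m\in\{1,2,3\}$ such that no member of $\A_m$ contains it. Build a tripartite graph whose $i$th part consists of the $b_i$-element subsets of $\A_i$ of price at most $\alpha_iV$. For $\{i,j,m\}=\{1,2,3\}$, join a vertex of part $i$ to a vertex of part $j$ if together they cover every point of color $m$. Accept if the graph has a triangle. A triangle together with $G$ is a $b$-cover.

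Suppose the hole $\alpha$-splits a cheap cover $X$, with parts $X_1,X_2,X_3$, and take $V=\lceil c(X)\rceil$. For each exceptional point choose a member of $X$ that covers it, and remove that member from the parts. Then remove members one at a time until $c(X_i)\le\alpha_iV$. Prices are bounded, so still $c(X_i)\ge\alpha_iV-\Oh(1)$. Hence $G=X\setminus(X_1\cup X_2\cup X_3)$ is tried. A point of color $m$ is covered neither by $G$ nor by $X_m$, so it is covered by the other two parts. Thus $X_1,X_2,X_3$ form a triangle.

Put $N=k^V$. By Lemma~\ref{lem:count} there are $2^{\Oh(k)}N^{1-\sum_i\alpha_i}$ choices of $G$, and part $i$ has $2^{\Oh(k)}N^{\alpha_i}$ vertices. Building the graph and detecting a triangle by a matrix product takes time $2^{\Oh(k)}N^{\omega(\alpha_1,\alpha_2,\alpha_3)+\eps}$.
\end{proof}

\subsection{Holes for lines}
The cover is unknown, so we need a short list of holes that splits every set of candidates. The next two lemmas are weighted dual versions of the constructions in~\cite{FPS}. In both, $\LL$ is a set of lines with prices at most $3$, and $\xi=3$.

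\begin{theorem}[Ceder \cite{Ced}]\label{thm:ceder}
For every finite measure on the plane with a positive continuous density, there are three concurrent lines that divide the plane into six sectors of equal measure.
\end{theorem}

\begin{lemma}\label{lem:realhole}
In polynomial time one can compute a list of holes such that every $X\subseteq\LL$ is $(\frac16,\frac16,\frac16)$-split by one of them.
\end{lemma}
\begin{proof}
Change coordinates so that no line of $\LL$ is vertical, and identify the line $y=ux+v$ with the dual point $(u,v)$. The lines through a point of $P$ become points on a dual line, and distinct points of $P$ give distinct dual lines. So three sets of dual points form a hole if at most one line meets all three. Let $\mu$ put mass $c(\ell)$ on each $\ell\in X$, and let $V=c(X)$.

Suppose first that a dual line $L$ has mass at least $V/3$. If its mass is at least $V/2$, cut it into three disjoint intervals of mass at least $V/6-3$. Only $L$ meets all three. Otherwise cut it into two such intervals and take the complement of $L$ as the third set. Then no line meets all three sets.

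Now suppose every line has mass less than $V/3$. Convolve $\mu$ with Gaussians whose variance tends to $0$, and apply Theorem~\ref{thm:ceder} to each result. Any half-plane bounded by a line through the common apex contains two sectors, so it has measure at least $V/3$. Hence the apexes stay bounded, and along a subsequence the apexes and the six rays converge. Let $K_1,\dots,K_6$ be the closed limit sectors in cyclic order.

A point outside $K_i$ has a neighborhood that eventually misses the $i$th approximating sector. Therefore $\mu(K_i)\ge V/6$, and in the same way $\mu(K_i\cup K_{i+3})\ge V/3$. If $K_i$ had angle zero, then $K_i\cup K_{i+3}$ would be a line, which is excluded. So all angles are positive. With the apex removed, $K_1,K_3,K_5$ are disjoint and have mass at least $V/6-3$ each.

A line through the apex consists of two rays, so it meets at most two of these sets. Any other line is seen from the apex in an open half-circle of directions. An arc of directions that meets all three sets contains three consecutive closed sectors, and hence a closed half-circle. So no line meets all three sets.

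Every set used above is an interval of a line, the complement of a line, or an intersection of three half-planes. Such sets have polynomially many traces on $\LL$, which can be listed in polynomial time. We output all triples of traces that are holes.
\end{proof}

\begin{lemma}\label{lem:rationalhole}
If the lines have rational coefficients, then in polynomial time one can compute a list of holes such that every $X\subseteq\LL$ is $(\frac13,\frac14,\frac17)$-split or $(\frac29,\frac29,\frac29)$-split by one of them.
\end{lemma}
The proof reduces the lines modulo $2$ and is given in Appendix~\ref{sec:rational}.

\section{Line Cover}\label{sec:line}
Let $2\le|P|\le k^2$, and let $\LL$ be the set of lines containing at least two points of $P$. It is enough to look for covers inside $\LL$. Fix a rational $0<\eps\le1/10$ and put $J=\lceil1/\eps\rceil+2$.

\begin{definition}
Let $Q\subseteq P$. A line of $\LL$ is \emph{heavy in $Q$} if it contains at least $\max\{2,|Q|/k^{1+3\eps}\}$ points of $Q$. Otherwise it is \emph{light in $Q$}.
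\end{definition}

\subparagraph{Intuition for algorithm.}
If $|Q|=k^{1+a}$, then at most about $k^{2-a}$ lines are heavy in $Q$, so they can be given price about $1-a$. The light lines may number $k^{2+2a}$ and need price $1+2a$. The algorithm of~\cite{ABDN} avoids this higher price by first choosing the heavy lines and then passing to the set $R$ of points they leave uncovered. But lines chosen before \algo{Triangle} starts do not share in its saving.

We use a dichotomy. If few light lines are rich in $R$, then the light lines of the cover are almost free once the heavy ones are known. If many light lines are rich in $R$, then part of $R$ lies in a small set that is described by far fewer than $k$ bits, without reference to the heavy lines. Iterating gives a chain $P=Q_0\supset Q_1\supset\dots\supset Q_r$ that can be guessed at the start. Where the cover has many light lines, we choose the heavy lines by brute force and obtain the light ones cheaply. Where it has few, the discount on the heavy lines pays for the surcharge on the light ones.

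\subsection{Containers}
Fix $Q\subseteq P$ with $|Q|>2k^{1+3\eps}$. For $S\subseteq Q$ and $j\ge2$, let $\cl_j(S)$ be the set of points of $Q$ that lie on a line that is light in $Q$ and contains at least $j$ points of $S$. For $R\subseteq Q$ put
\[T_j(R)=\sum_{\ell\text{ light in }Q}\binom{|\ell\cap R|}{j}.\]
This is the number of $j$-element subsets of $R$ that lie on a light line. Let $\kappa=(4J)^{-J}$.

\begin{lemma}\label{lem:container}
Let $R\subseteq Q$ with $|R|\ge2Jk$. Suppose that at least $k^{1+2\eps}$ lines are light in $Q$ and contain at least $|R|/(2k)$ points of $R$. Then there are $2\le j<J$ and $S\subseteq R$ with
\[|S|=\Oh(k^{1-\eps/J}),\qquad|\cl_j(S)|=\Oh(k^{-2\eps}|Q|),\qquad T_{j+1}(R\setminus\cl_j(S))\le(1-\kappa/8)\,T_{j+1}(R),\]
and $T_{j+1}(R)>0$.
\end{lemma}
\begin{proof}
Write $g=|R|/k\ge2J$ and $T_j=T_j(R)$. The hypothesis gives
\begin{equation}\label{eq:many}
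T_j\ge k^{1+2\eps}\Big(\frac g{2j}\Big)^j\qquad(2\le j\le J).
\end{equation}
Hence $T_J/g^J>k$ for large $k$, while $T_2/g^2\le k^2$. As $J-2\ge1/\eps$, some $2\le j<J$ satisfies
\begin{equation}\label{eq:ratio}
T_{j+1}\ge gk^{-\eps}T_j.
\end{equation}
Define $p$ by $p^jT_j=2k^{1+\eps}$. By~\eqref{eq:many}, $p\le(2J/g)(2k^{-\eps})^{1/J}\le1$. Put each point of $R$ into $S$ independently with probability $p$. The expected size of $S$ is $pgk=\Oh(k^{1-\eps/J})$. The expected number of light lines with at least $j$ points of $S$ is at most $p^jT_j=2k^{1+\eps}$. Each of them has fewer than $|Q|/k^{1+3\eps}$ points of $Q$, so the expected size of $\cl_j(S)$ is at most $2k^{-2\eps}|Q|$.

Call the sets counted by $T_{j+1}$ \emph{tuples}. Call $x\in R$ \emph{popular} if it belongs to at least $p^{-j}$ tuples. By~\eqref{eq:ratio}, the number of tuples with an unpopular point is at most
\[|R|p^{-j}=\tfrac12gk^{-\eps}T_j\le\tfrac12T_{j+1}.\]

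We claim that a popular point $x$ lies in $\cl_j(S)$ with probability at least $\kappa/2$. For a light line $\ell$ through $x$, let $m_\ell=|\ell\cap R|-1$ and $\nu_\ell=p^j\binom{m_\ell}j$. Popularity says that $\sum_\ell\nu_\ell\ge1$, and so $\sum_\ell\min\{1,\nu_\ell\}\ge1$. If $m_\ell\ge j$, choose $j$ disjoint groups of at least $m_\ell/(2j)$ points in $(\ell\cap R)\setminus\{x\}$. The sample meets a given group with probability at least $1-e^{-pm_\ell/(2j)}\ge\min\{1,pm_\ell\}/(4j)$. Hence
\[\Pr\big[\,|S\cap(\ell\setminus\{x\})|\ge j\,\big]\ge\kappa\min\{1,\nu_\ell\},\]
which also holds if $m_\ell<j$, since then $\nu_\ell=0$. Distinct lines through $x$ share no other point, so these events are independent. One of them occurs with probability at least $1-e^{-\kappa}\ge\kappa/2$. This proves the claim.

It follows that the expected fraction of tuples meeting $\cl_j(S)$ is at least $\kappa/4$. So this fraction is at least $\kappa/8$ with probability at least $\kappa/8$. By Markov's inequality, each of $|S|$ and $|\cl_j(S)|$ exceeds $20/\kappa$ times its expectation with probability at most $\kappa/20$. As $\kappa/8>2\cdot\kappa/20$, some $S$ has all three properties.
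\end{proof}

We now associate a chain with a $k$-cover $X\subseteq\LL$ of $P$. The following process knows $X$, and the algorithm will guess enough to reproduce parts of it.

Start with $Q_0=P$ and $F=\emptyset$. If $|Q_i|\le2k^{1+3\eps}$, put $r=i$ and stop. Otherwise run \emph{phase $i$}. Let $H_i$ be the set of lines of $X$ that are heavy in at least one of $Q_0,\dots,Q_i$, with $H_{-1}=\emptyset$. Let $R$ be the set of points of $Q_i$ not covered by $H_i\cup F$, and let $Q_{i+1}=\emptyset$. While $|R|\ge2Jk$, let $B$ be the set of lines that are light in $Q_i$ and contain at least $|R|/(2k)$ points of $R$, and make one of two steps.
\begin{itemize}
\item \emph{Branching step.} If $|B|<k^{1+2\eps}$, add $X\cap B$ to $F$ and delete from $R$ the points that these lines cover.
\item \emph{Container step.} Otherwise take $(j,S)$ from Lemma~\ref{lem:container} with $Q=Q_i$. Add $\cl_j(S)$ to $Q_{i+1}$ and delete it from $R$.
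\end{itemize}
The \emph{fingerprint} of $X$ is the list of the pairs $(j,S)$, in order and grouped by phase. Let $F_t\subseteq X$ be the value of $F$ after the first $t$ phases.

\begin{lemma}\label{lem:chain}
The process ends with $r\le\lceil1/\eps\rceil$ after $\Oh(\log k)$ steps. Moreover:
\begin{enumerate}
\item[(a)] The fingerprint can be written with at most $k$ bits. The chain $Q_0\supseteq\dots\supseteq Q_r$ can be computed from it and $P$ in polynomial time.
\item[(b)] For $0\le t\le r$, the set $F_t$ can be computed in polynomial time from $P$, the fingerprint, $H_{t-1}$, and a \emph{record} that takes one of $2^{\Oh(k)}k^{3\eps k}$ values.
\item[(c)] For $0\le t\le r$, at most $2Jrk$ points of $P\setminus Q_t$ are not covered by $H_{t-1}\cup F_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider phase $i$. Every line of $X$ that meets $R$ is light in $Q_i$. The lines of $X\setminus B$ therefore cover at most $k\cdot|R|/(2k)$ points of $R$, and a branching step at least halves $R$. The integers $T_3(R),\dots,T_J(R)$ are at most $k^{2J}$ and never increase during the phase. A container step multiplies a positive one of them by at most $1-\kappa/8$. So the phase has $\Oh(\log k)$ steps, and
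\[|Q_{i+1}|=\Oh(k^{-2\eps}|Q_i|\log k)\le k^{-\eps}|Q_i|.\]
Since $|Q_0|\le k^2$, we get $r\le\lceil1/\eps\rceil$.

(a) The fingerprint has $\Oh(\log k)$ sets of $\Oh(k^{1-\eps/J})$ points, so it needs $o(k)$ bits. The set $Q_{i+1}$ is the union of the sets $\cl_j(S)$ of phase $i$, and these depend only on $Q_i$, $j$ and $S$.

(b) For $i<t$ the set $H_i$ is determined by $H_{t-1}$ and the chain. To replay the first $t$ phases we then need only the sets $X\cap B$ of the branching steps. Name each of their lines by the number of the step and its position in $B$, and let the record be the set of these names. There are $\Oh(k^{1+2\eps}\log k)\le k^{1+3\eps}$ possible names. A line that has entered $F$ never meets $R$ again, so at most $k$ names are used. Apply Lemma~\ref{lem:count} with price $3\eps$ for each name.

(c) Such a point lies in $Q_i\setminus Q_{i+1}$ for some $i<t$. It belongs to $R$ at the start of phase $i$, and no step of that phase deletes it. The phase ends with $|R|<2Jk$.
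\end{proof}

\subsection{Algorithm for \prob{Line Cover}}
Consider any chain $P=Q_0\supseteq\dots\supseteq Q_r$ with $r\le\lceil1/\eps\rceil$ and $|Q_r|\le2k^{1+3\eps}$. Define $a_i$ by $k^{1+a_i}=\max\{k,|Q_i|\}$. Then $1\ge a_0\ge\dots\ge a_r\ge0$ and $a_r\le1/3$.

The \emph{level} of $\ell\in\LL$ is the least $i$ such that $\ell$ is heavy in $Q_i$, or $i<r$ and $|\ell\cap Q_{i+1}|\le1$. The level exists, because a line with two points in $Q_r$ is heavy in $Q_r$. A line of level $i$ has at least two points in $Q_i$. We call it \emph{heavy} or \emph{light} according to its status in $Q_i$, and set
\begin{equation}\label{eq:price}
c(\ell)=\begin{cases}1-a_i+9\eps&\text{if $\ell$ is heavy of level $i$,}\\1+2a_i&\text{if $\ell$ is light of level $i$.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:price}
Equation~\eqref{eq:price} defines a price function on $\LL$ with values at most $3$.
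\end{lemma}
\begin{proof}
There are at most $|Q_i|^2\le k^{2+2a_i}$ lines of level $i$. The number of heavy ones is at most $k^2$ if $a_i=0$. If $a_i>0$, Theorem~\ref{thm:rich} bounds it by $\Oh(k^{3+9\eps}/|Q_i|+k^{1+3\eps})=\Oh(k^{2-a_i+9\eps})$. So each of the $\Oh(1)$ levels contributes $\Oh(k)$ to $\sum_\ell k^{-c(\ell)}$.
\end{proof}

\subparagraph{The Algorithm.}
The procedure \algo{Reduce} tries all of the following guesses. It drops a branch in which a guess is malformed or a stated bound fails.
\begin{enumerate}
\item Guess a fingerprint of at most $k$ bits, and compute the chain and the prices. Guess integers $0\le t\le r$ and $0\le k_1\le k$.
\item Guess $H\subseteq\LL$ and $Z\subseteq Q_t$, each of size at most $k$, with $c(H)+a_t|Z|\le\frac23k_1+9\eps k$.
\item Guess a record. Replay $t$ phases with $H$ in the role of $H_{t-1}$, obtaining a set $F$ of lines. Let $E$ be the set of points of $P\setminus Q_t$ not covered by $H\cup F$. Require $|E|\le2Jrk$.
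\item Guess $E'\subseteq E$. Compute the minimum number $b'$ of lines covering $E'\cup Z$ by Lemma~\ref{lem:kernel}. Require that $b=k-|H\cup F|-b'$ is nonnegative.
\item Let $P'$ be the set of points of $P\setminus(E'\cup Z)$ not covered by $H\cup F$. Output the priced instance $(P',\LL,c,b,W)$ with $W=k-k_1+9\eps k$.
\end{enumerate}
The top-level algorithm \algo{LineCover} runs \algo{Triangle} on every output, with every hole from Lemma~\ref{lem:realhole}. For rational input it uses the holes and both triples $\alpha$ of Lemma~\ref{lem:rationalhole}. It accepts if some call accepts.

\subsection{Analysis}
We first show that a good value of $t$ exists. Fix a $k$-cover $X\subseteq\LL$ and its chain. Let $h_i$ and $f_i$ be the numbers of heavy and light lines of level $i$ in $X$. Note that $f_r=0$.

\begin{lemma}\label{lem:cut}
There is $0\le t\le r$ such that
\[\sum_{i<t}\big(h_i(1-a_i)+f_ia_t\big)\le\frac23\sum_{i<t}(h_i+f_i)\qquad\text{and}\qquad\sum_{i\ge t}a_i(2f_i-h_i)\le0.\]
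\end{lemma}
\begin{proof}
Let $q$ be the least index with $a_q\le1/3$. Choose $t\in\{q,\dots,r\}$ to maximize $\sum_{q\le i<t}(2f_i-h_i)$.

For $t\le m\le r$ put $\Sigma_m=\sum_{i=t}^m(2f_i-h_i)$. Maximality gives $\Sigma_m\le0$ for $m<r$, and then $f_r=0$ gives $\Sigma_r\le0$. With $a_{r+1}=0$, summation by parts yields the second inequality:
\[\sum_{i\ge t}a_i(2f_i-h_i)=\sum_{m=t}^r(a_m-a_{m+1})\Sigma_m\le0.\]

For $i<q$ we have $1-a_i\le2/3$ and $a_t\le1/3$, so these terms satisfy the first inequality one by one. Let $h$ and $f$ be the sums of $h_i$ and $f_i$ over $q\le i<t$. Maximality gives $h\le2f$, and so $h(\frac13-a_t)\le f(\frac23-a_t)$. The remaining terms therefore sum to at most $h(1-a_t)+fa_t\le\frac23(h+f)$.
\end{proof}

\begin{theorem}\label{thm:reduction}
For each $k_1$, \algo{Reduce} takes time $2^{\Oh(k)}k^{2k_1/3+12\eps k}$ and outputs priced instances with $W=k-k_1+9\eps k$. If $P$ has a $k$-cover, then for some $k_1$ some output has a cheap cover. If some output has a $b$-cover, then $P$ has a $k$-cover.
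\end{theorem}
\begin{proof}
Steps 1 and 4 have $2^{\Oh(k)}$ branches. The computation in Step 4 takes time $2^{\Oh(k)}$, since $|E'\cup Z|=\Oh(k)$. Giving each point of $Q_t$ the price $a_t$ extends $c$ to a price function on $\LL\cup Q_t$. So Step 2 has $2^{\Oh(k)}k^{2k_1/3+9\eps k}$ branches by Lemma~\ref{lem:count}. Step 3 has $2^{\Oh(k)}k^{3\eps k}$ branches. This proves the time bound.

A $b$-cover of $P'$, together with $H\cup F$ and $b'$ lines covering $E'\cup Z$, is a $k$-cover of $P$.

Now let $X\subseteq\LL$ be a $k$-cover of $P$. Guess its fingerprint, the index $t$ of Lemma~\ref{lem:cut}, and $k_1=\sum_{i<t}(h_i+f_i)$. Let $H=H_{t-1}$. A line that is heavy in $Q_i$ has two points in each of $Q_0,\dots,Q_i$, so it is a heavy line of level at most $i$. Hence $H$ consists exactly of the heavy lines of $X$ of level less than $t$. Guess the record that gives $F=F_t$. By Lemma~\ref{lem:chain}(c), the requirement on $E$ holds.

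Let $D$ be the set of light lines of $X\setminus F$ of level less than $t$. Let $Z$ and $E'$ be the sets of points of $Q_t$ and of $E$ that $D$ covers. Each line of $D$ has at most one point in $Q_t$, so $|Z|\le\sum_{i<t}f_i$. By the first inequality of Lemma~\ref{lem:cut}, the pair $(H,Z)$ is allowed in Step 2. Also $b'\le|D|$.

Put $X'=X\setminus(H\cup F\cup D)$. The set $D$ is disjoint from $H\cup F$, so $|X'|\le k-|H\cup F|-|D|\le b$. A point of $P'$ lies in $E\cup Q_t$ but not in $E'\cup Z$, so $D$ does not cover it. Hence $X'$ covers $P'$. All lines of $X'$ have level at least $t$, and the second inequality of Lemma~\ref{lem:cut} gives
\[c(X')\le\sum_{i\ge t}(h_i+f_i)+\sum_{i\ge t}a_i(2f_i-h_i)+9\eps k\le k-k_1+9\eps k.\]
Thus $X'$ is a cheap cover.
\end{proof}

\begin{theorem}\label{thm:line}
For every $\eps>0$, \prob{Line Cover} can be decided deterministically in time $\ostar{k^{(\lambda+\eps)k}}$, where
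\[\lambda=\frac{3+\omega}6\le\frac78\]
for real points, and
\[\lambda=\max\Big\{\frac{23}{84}+\omega\Big(\frac13,\frac14,\frac17\Big),\ \frac13+\frac{2\omega}9\Big\}=\frac67\]
for rational points.
\end{theorem}
\begin{proof}
\algo{LineCover} is correct by Theorem~\ref{thm:reduction}, Lemma~\ref{lem:triangle}, and Lemma~\ref{lem:realhole} or~\ref{lem:rationalhole}. The stated $\lambda$ is the largest value of $\lambda(\alpha)$ among the triples $\alpha$ in use, and Theorem~\ref{thm:omega} gives the numerical values. As $\omega\ge2$, we have $\lambda\ge2/3$. Up to a polynomial factor, the running time is therefore
\[\sum_{k_1=0}^k2^{\Oh(k)}\,k^{2k_1/3+12\eps k}\,k^{(\lambda+\eps)(k-k_1+9\eps k)}\le k^{(\lambda+24\eps)k}\]
for large $k$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Curve Cover}\label{sec:curve}
Let $\C$ be a family of $(d,s)$-curves in the plane, each of degree at most a constant $\Delta$, with $d\ge2$. As in~\cite{ABDN}, we assume a polynomial-time routine that takes up to $s+1$ points and returns a curve of $\C$ through them if there is one. Curves are given by their equations, and the usual exact operations on curves of bounded degree are available.

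The \emph{candidates} of an $n$-point set are its inclusion-maximal subsets that lie on one curve of $\C$. Each is stored with such a curve, and distinct candidates have distinct curves. There are $\Oh(n^d)$ candidates. They can be listed in polynomial time, because $s+1$ points lie on at most one curve.

\subsection{Holes for curves}
We obtain holes from the standard cutting lemma, which follows from the $\eps$-net theorem~\cite{HW} applied to vertical decompositions~\cite{CEG,SA}.

\begin{theorem}\label{thm:cutting}
Let $X$ be a finite set of plane algebraic curves of degree at most $\Delta$, and let $\rho\ge2$. There are $\Oh(\rho\log\rho)$ curves of $X$ whose vertical decomposition partitions the plane into $\Oh(\rho^2\log^2\rho)$ relatively open cells with the following property. For each cell, at most $|X|/\rho$ curves of $X$ meet it without containing it. The implied constants depend only on $\Delta$.
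\end{theorem}

\begin{lemma}\label{lem:curvehole}
There are constants $\beta>0$ and $\xi$, depending only on $\Delta$, with the following property. If all candidates of a point set have the same price $c_0=\Oh(1)$, then in polynomial time one can compute a list of holes such that every set $X$ of candidates is $(\beta,\beta,\beta)$-split by one of them. Here holes and splitting are taken with the constant $(1+c_0)\xi$.
\end{lemma}
\begin{proof}
Let $N=\Oh(\rho^2\log^2\rho)$ bound the number of cells in Theorem~\ref{thm:cutting}. Fix a constant $\rho$ with $N(2/\rho)^3\le1/2$, and put $\xi=\max\{N,\rho\}$. If $|X|<\rho$, the empty hole works. Otherwise apply the theorem to the curves of $X$. A cell of positive dimension is infinite, so at most one curve of $\C$ contains it. Hence it meets at most $2|X|/\rho$ curves of $X$.

The \emph{type} of a candidate is the set of cells of positive dimension that contain one of its points. The types of three independent uniform members of $X$ have a common cell with probability at most $N(2/\rho)^3\le1/2$. There are at most $2^{3N}$ triples of types. So there are types $\tau_1,\tau_2,\tau_3$, not necessarily distinct, that have no common cell and are each taken by at least $2^{-3N-1}|X|$ members of $X$.

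Let $\A_i$ be the set of candidates of type $\tau_i$. Every exceptional point is a cell of dimension zero, so there are at most $N$ of them. With $\beta=2^{-3N-1}/3$, we can choose disjoint sets $X_i\subseteq X\cap\A_i$ of size $\lfloor\beta|X|\rfloor$. To compute the list, try all sets of $\Oh(\rho\log\rho)$ candidates and all triples of types.
\end{proof}

\subsection{Algorithm and analysis}
Fix a small constant $\delta>0$. The algorithm \algo{CurveCover} starts with $R=P$. While $|R|>k^{1+\delta}$, it computes the set $B$ of curves containing at least $|R|/(2k)$ points of $R$. It guesses a subset of $B$ that covers at least half of $R$, and deletes the covered points. This is the branching of~\cite{ABDN}, stopped early. The total number $k_1$ of guessed curves must not exceed $k$.

The algorithm then gives every candidate of $R$ the price $c_0=d-1+d\delta$. It runs \algo{Triangle} with $b=k-k_1$ and $W=c_0b$ on each hole from Lemma~\ref{lem:curvehole}.

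\begin{theorem}\label{thm:curve}
There is $\eta=\eta(d,\Delta)>0$ such that \algo{CurveCover} decides \prob{Curve Cover} for plane $(d,s)$-curves of degree at most $\Delta$ in time $\ostar{k^{(d-1-\eta)k}}$.
\end{theorem}
\begin{proof}
The final set $R$ has $\Oh(k^{d(1+\delta)})=\Oh(k^{1+c_0})$ candidates, so the prices form a price function. An accepting branch yields a $k$-cover. Conversely, let $X$ be a $k$-cover. In each round $X\setminus B$ covers at most half of $R$, so $X\cap B$ is a valid guess. At most $k-k_1$ curves of $X$ remain for the final set $R$, and they give a cheap cover by candidates. By Lemmas~\ref{lem:curvehole} and~\ref{lem:triangle}, this branch accepts.

There are $\Oh(\log k)$ rounds. In each of them, Theorem~\ref{thm:rich} with $\gamma=|R|/(2k)\ge k^\delta/2$ gives
\[|B|=\Oh(k^d/\gamma^{d-1}+k)=\Oh\big(k^{1+(d-1)(1-\delta)}\big).\]
Name a guessed curve by its round and its position in $B$. For large $k$ there are at most $k^{d-\delta/2}$ names. By Lemma~\ref{lem:count}, at most $2^{\Oh(k)}k^{(d-1-\delta/2)k_1}$ branches guess $k_1$ curves.

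Put $\sigma=\beta(3-\omega)/2>0$, so that $\lambda(\beta,\beta,\beta)=1-2\sigma$. By Lemma~\ref{lem:triangle}, each branch takes time $2^{\Oh(k)}k^{(1-\sigma)c_0(k-k_1)}$. Choose $\delta=\sigma/(2d)$. Then $(1-\sigma)c_0\le d-1-\sigma/2\le d-1-\delta/2$. The total time is $\ostar{2^{\Oh(k)}k^{(d-1-\delta/2)k}}$, and we may take $\eta=\delta/4$.
\end{proof}

\section{Discussion}
We have lowered the exponent of \prob{Line Cover} from $1$ to $7/8$ for real points and to $6/7$ for rational points. Theorem~\ref{thm:reduction} has room to spare: any algorithm that finds cheap covers in time $2^{\Oh(k)}k^{\lambda W}$, with $\lambda\ge2/3$, gives the exponent $\lambda$ for \prob{Line Cover}. Larger holes or faster matrix multiplication would therefore carry over in full. For example, $\omega=2$ would give $5/6$.

We do not determine the optimal exponent, and we do not know whether \prob{Line Cover} can be solved in time $k^{o(k)}$. For general curves our constant $\eta$ is very small. It also remains open whether an exponent below $d-1$ can be achieved in polynomial space.

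\appendix
\section{Proof of Lemma~\ref{lem:rationalhole}}\label{sec:rational}
The use of the Fano plane and of matroids, and the proportions $(\frac13,\frac14,\frac17)$, come from~\cite{FPS}. Coloring by a $2$-adic valuation goes back to Monsky~\cite{Mon}. We give a full proof because we need weights, and a list of holes that does not depend on $X$.

Represent each line $\ell$ by its coefficient vector $v_\ell\in\mathbb{Q}^3$. No two of these vectors are proportional, and three concurrent lines have dependent vectors. Let $V=c(X)$. If $V\le9$ the empty hole works, so assume $V>9$.

Suppose the lines of $X$ whose vectors lie in some two-dimensional subspace have total price more than $2V/3$. The lines of $\LL$ in that subspace are concurrent or parallel. Cut them, in a fixed order, into three consecutive blocks, in each of which $X$ has price at least $2V/9-3$. At most one point is exceptional, and there are polynomially many triples of this kind. From now on assume that there is no such subspace.

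\subparagraph{A balanced reduction modulo 2.}
The numbers $x_\ell=3c(\ell)/V$, for $\ell\in X$, sum to $3$. Their sum over any subset of $X$ is at most the rank of its vectors. By Edmonds' description of the matroid base polytope~\cite{Edm}, such a vector $x$ is a convex combination of indicator vectors of bases. So there is a random triple $Y\subseteq X$, always with independent vectors, such that $\Pr[\ell\in Y]=x_\ell$.

Let $\val$ be the $2$-adic valuation, and for a vector let $\val$ be the minimum over its coordinates. For an invertible rational $3\times3$ matrix $M$ put
\[\Psi(M)=\frac V3\val(\det M)-\sum_{\ell\in X}c(\ell)\val(Mv_\ell)=\frac V3\,\mathbb{E}\Big[\val(\det M)-\sum_{\ell\in Y}\val(Mv_\ell)\Big].\]
The valuation of a determinant is at least the sum of the valuations of its columns. So the expression in brackets is at least $-\val(\det(v_\ell)_{\ell\in Y})$, and $\Psi$ is bounded below. Fix $M$ with $\Psi(M)\le\inf\Psi+1$. Define the \emph{residue} of $\ell\in\LL$ to be
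\[\bar v_\ell=2^{-\val(Mv_\ell)}Mv_\ell\bmod2\ \in\ \mathbb{F}_2^3\setminus\{0\}.\]
For $U\subseteq\mathbb{F}_2^3$, let $\mu(U)$ be the total price of the lines of $X$ with residue in $U$.

We claim that $\mu(U)\le eV/3+1$ for every subspace $U$ of dimension $e\in\{1,2\}$. Multiplying $M$ on the left by an integer matrix with odd determinant leaves $\Psi$ unchanged and changes the basis of $\mathbb{F}_2^3$. So assume that $U$ is spanned by the first $e$ unit vectors. Double the first $e$ rows of $M$. Then $\val(\det M)$ grows by $e$. The value $\val(Mv_\ell)$ grows by $1$ if $\bar v_\ell\in U$ and is otherwise unchanged. Thus $\Psi$ changes by $eV/3-\mu(U)$, which must be at least $-1$. This proves the claim.

\subparagraph{The hole.}
Let $z\in\mathbb{F}_2^3\setminus\{0\}$ maximize $w=\mu(\{z\})$, so that $V/7\le w\le V/3+1$. The three two-dimensional subspaces containing $z$ partition the other six nonzero vectors. One of them, $U$, has $\mu(U\setminus\{z\})\ge(V-w)/3$. Divide $\LL$ into three classes according to whether the residue lies outside $U$, lies in $U\setminus\{z\}$, or equals $z$. Three lines from different classes have independent residues, hence independent vectors, so they are not concurrent. The classes form a hole.

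In the first class $X$ has price at least $V/3-1$. If $w\le V/4$, it has price at least $V/4$ in the second class and at least $V/7$ in the third. If $w>V/4$, it has price at least $V/4$ in the third class and at least $2V/9-1/3\ge V/7-1$ in the second. In a suitable order, the classes $(\frac13,\frac14,\frac17)$-split $X$.

\subparagraph{Listing the holes.}
Since $2V/3+1<V$, some three lines of $X$ have independent residues. Let $v_1,v_2,v_3$ be their vectors and put $e_i=\val(Mv_i)$. The matrix with columns $2^{-e_i}Mv_i$ is invertible over the $2$-adic integers. Multiplying $M$ on the left by its inverse only changes the basis of $\mathbb{F}_2^3$. After this change, the residue of a vector $y_1v_1+y_2v_2+y_3v_3$ is the indicator vector of the indices $i$ that minimize $e_i+\val(y_i)$.

Over all lines of $\LL$ and all choices of $v_1,v_2,v_3$, the finite values $|\val(y_i)|$ are at most some $K$ that is polynomial in the input length. The minimizing indices do not change if we add a constant to all $e_i$, or if we shrink to $2K+1$ any larger gap between consecutive values of the $e_i$. So we may assume $0\le e_i\le4K+2$. We try all triples of lines with independent vectors, all such $e_1,e_2,e_3$, all $z$ and $U$, and all orders of the classes. Together with the empty hole and the holes from the first case, this is the required list. \qed

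\end{document}
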